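# Generic properties of the spectrum of elliptic systems with Dirichlet boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a self-adjoint strongly elliptic system with analytic coefficients, of any order and size, with Dirichlet conditions in a bounded domain of $\mathbb R^d$, $d\ge2$. We prove that, for a generic domain, every eigenspace is irreducible under the pointwise symmetries of the equation. This follows from Arnold's transversality hypothesis, which we establish relative to these symmetries, outside a set of domains of infinite codimension and a finite set of spectral values. For scalar operators, irreducible homogeneous systems with constant coefficients, and the Stokes system, we obtain the generic multiplicity, the codimension of every higher multiplicity, and the generic algebraic independence of the eigenvalues. Only an arbitrarily small piece of the boundary has to move. The proof differentiates a boundary identity along a family of tangent hypersurfaces, and then extracts a symmetry from a factorization of the operator.

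## 1 Introduction and main results

This paper deals with the eigenvalue problem
$$
Au=\lambda Bu\ \text{ in }\Omega,\qquad u=\partial_\nu u=\dots=\partial_\nu^{m-1}u=0\ \text{ on }\partial\Omega .
$$
Here $\Omega\subset\mathbb R^d$, $d\ge2$, is a bounded connected open set with outer normal $\nu$, and $u$ takes values in $\mathbb R^N$. We make three assumptions.

- $A$ and $B$ are real, formally self-adjoint differential operators of orders $2m>2m'\ge0$, with coefficients analytic on $\mathbb R^d$.
- Their principal symbols $a(x,\xi)$ and $b(x,\xi)$ are positive definite for $\xi\ne0$.
- $(u,u)_B:=\int Bu\cdot u>0$ for every nonzero compactly supported $u\in H^{m'}$.

This class contains anisotropic elasticity, clamped and buckled plates, polyharmonic operators and Reissner–Mindlin plates. After separating real and imaginary parts, it also contains magnetic and matrix Schrödinger operators.

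Genericity is understood as follows. Fix a smooth domain $\Omega_0$, an open set $O\subset\mathbb R^d$ meeting $\partial\Omega_0$, and an integer $\ell\ge2m+1$. Let $\mathcal X$ be the closure of $C_c^\infty(O,\mathbb R^d)$ in the $C^\ell$ norm. Let $\mathcal U$ be the open set of those $X\in\mathcal X$ for which $\mathrm{Id}+X$ is a diffeomorphism, and put
$$
\Omega_X=(\mathrm{Id}+X)\Omega_0,\qquad \Sigma_X=\partial\Omega_X\cap O .
$$
A property is *generic* if it holds on a residual subset of $\mathcal U$. A set has *infinite codimension* if, for every $q$, it is covered by countably many analytic submanifolds of codimension at least $q$. Such a set is meagre.

Generic simplicity is due to Micheletti [Mi] and Uhlenbeck [U] for the Laplacian, and generic non-resonance to Privat and Sigalotti [PS]. Henry [H] developed a general method of boundary perturbation. Plates were treated in [OZ1, P], and the planar Stokes system in [OZ2]. Chitour, Kateb and Long [CKL] proved generic simplicity for the Stokes system in $\mathbb R^3$, together with the non-resonance conjectured by Foias and Saut [FS]. They suggested that their approach should apply to other systems.

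A general system need not have simple spectrum on any domain, because it may have symmetries. Our first result says that this is the only obstruction.

**Definition 1.1.** An analytic matrix function $G$ on $\mathbb R^d$ is a *symmetry* of an operator $L$ if there is an analytic matrix function $G^\dagger$ such that
$$\int L(Gu)\cdot w=\int Lu\cdot G^\dagger w$$
for all test functions $u,w$. The symmetries form an algebra $\mathfrak G(L)$, which acts on the Dirichlet kernel $E(L,\Omega)$. A symmetric bilinear form $\beta$ on this kernel is *invariant* if $\beta(Gu,w)=\beta(u,G^\dagger w)$ for all $G\in\mathfrak G(L)$.

**Theorem 1.1.** *For generic $X\in\mathcal U$ and every eigenvalue $\lambda$ on $\Omega_X$, the eigenspace is an irreducible $\mathfrak G(A-\lambda B)$-module.*

We derive this from a stronger statement, which also compares different eigenvalues. For $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_k)$, set $L_{\boldsymbol\lambda}=\bigoplus_j(A-\lambda_jB)$, and keep the letter $a$ for its principal symbol. The first variation of the eigenvalues along a vector field $Z$ is governed by the *Hadamard form*
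$$
H_Z(u,w)=\int_{\partial\Omega}(Z\cdot\nu)\;a(x,\nu)\partial_\nu^mu\cdot\partial_\nu^mw,\qquad u,w\in E(L_{\boldsymbol\lambda},\Omega).
$$
This form is always invariant, by Lemma 2.2 below.

**Theorem 1.2.** *There are a finite set $\Xi\subset\mathbb R$, depending only on $A$ and $B$, and a set $\mathcal S\subset\mathcal U$ of infinite codimension with the following property. If $X\notin\mathcal S$, $k\ge1$ and $\boldsymbol\lambda\in(\mathbb R\setminus\Xi)^k$, then every invariant form on $E(L_{\boldsymbol\lambda},\Omega_X)$ equals $H_Z$ for some $Z\in C_c^\infty(O,\mathbb R^d)$.*

*If $A$ and $B$ are homogeneous with constant coefficients, one can take $\Xi=\{0\}$, which contains no eigenvalue.*

**Theorem 1.3.** *Consider one of the following problems.*

1. *$N=1$. Put $\mathbb D=\mathbb R$.*
2. *$B=I$, $A$ is homogeneous with constant coefficients, and the matrices $a(\xi)$ have no common nontrivial invariant subspace. Let $\mathbb D\in\{\mathbb R,\mathbb C,\mathbb H\}$ be their commutant.*
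3. *The Stokes system $-\Delta u+\nabla p=\lambda u$, $\operatorname{div}u=0$, $u|_{\partial\Omega}=0$, with $\ell\ge3$. Put $\mathbb D=\mathbb R$ and $\Xi=\{0\}$.*

*Let $\delta=\dim_{\mathbb R}\mathbb D$.*

*(a) Generically, every eigenvalue has multiplicity $\delta$, and the distinct eigenvalues are algebraically independent over $\mathbb Q$.*

*(b) Let $X$ lie outside a set of infinite codimension, and let $\lambda_1,\dots,\lambda_k\notin\Xi$ be distinct eigenvalues on $\Omega_X$, of multiplicities $\delta r_1,\dots,\delta r_k$. The nearby domains on which none of them splits form an analytic submanifold of codimension*
$$\sum_{j=1}^k(r_j-1)\Big(1+\frac{\delta r_j}{2}\Big).$$

**Remark 1.1.** Theorem 1.2 is a form of the transversality hypothesis of Arnold [Ar] and Colin de Verdière [CdV], and (b) is the count of von Neumann and Wigner [NW]. Teytel [Te] proved non-crossing in one-parameter families. For variations of the metric on a closed manifold, Greilhuber and Kepplinger [GK] proved transversality for the Laplacian outside infinite codimension. Morozov and Shelukhin [MS] proved generic irreducibility under finite groups for scalar operators of Laplace type. In these last two works the coefficients vary, whereas here the operator is fixed. Case 3 of (a) contains the simplicity and non-resonance theorems of [OZ2, CKL].

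**Remark 1.2.** Let $B=I$, and let $A$ be homogeneous with constant coefficients, possibly reducible. Then *the spectrum is generically simple if and only if no nonzero skew matrix commutes with every $a(\xi)$* (see Section 5.3). This decides the question for every homogeneous elastic material, in every dimension.

**Remark 1.3.** The symmetries must be allowed to depend on $\lambda$. Let $\gamma_0,\dots,\gamma_7$ be anticommuting symmetric involutions generating the real $16\times16$ matrices. Take
$$A=-\Delta+\gamma_1+\sum_{j=2}^7x_1^j\gamma_j,\qquad B=2+\gamma_0 .$$
Only scalars commute with both operators. Yet the invertible skew matrix $(\gamma_1-\lambda\gamma_0)\gamma_2\cdots\gamma_7$ commutes with $A-\lambda B$, so every multiplicity is even on every domain. Compare Laffey's example for matrix pencils [La].

Here is the strategy. If transversality fails, a quadratic identity holds between normal derivatives of eigenfunctions. We must show that an identity which persists in finite codimension comes from a symmetry. As in [H, Chapter 8] and [CKL], one more shape derivative forces a Dirichlet-to-Neumann operator to lose its singularities. We then fix the value of the normal derivative at one boundary point. This makes the remaining condition *linear* in the eigenfunction.

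The main step shows that, over the domains still available, the normal derivatives span the range of a symmetry. We move the boundary through hypersurfaces tangent to high order at the chosen point, and obtain a chain of linear differential relations. The factorization of the operator, familiar from boundary determination in inverse problems [LU], turns this chain into a commutation relation.

Section 2 contains the preliminaries. Section 3 proves Theorem 1.2 assuming the main step, which is proved in Section 4. Section 5 proves Theorems 1.1 and 1.3. The proofs of four lemmas are deferred to the appendices.

## 2 Definitions and preliminary results

Until Section 5, $L=L_{\boldsymbol\lambda}$, and $N$ denotes the size of $L$.

### 2.1 Sets of infinite codimension

All submanifolds below are real analytic and of finite codimension.

**Lemma 2.1.** *Let $\mathcal Z$ be the common zero set of a family of analytic functions on an open subset of $\mathcal X\times\mathbb R^p$. Let $\mathcal F\subset\mathcal Z$. Assume that no point of $\mathcal F$ lies on a submanifold of the form $\mathcal N\times\{z\}$ contained in $\mathcal Z$. Then the projection of $\mathcal F$ to $\mathcal X$ has infinite codimension.*

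### 2.2 The algebra of symmetries

**Lemma 2.2.** *The map $G\mapsto G^\dagger$ is an involution of $\mathfrak G(L)$, and $G^\dagger(x)$ is the adjoint of $G(x)$ for each scalar product $a(x,\xi)$, $\xi\neq0$. A symmetry is determined by its value at any one point. A symmetry defined on a ball extends to $\mathbb R^d$. If $L$ has constant coefficients and no term of order $2m-1$, its symmetries are constant.*

Thus $\mathfrak G=\mathfrak G(L)$ is isomorphic to a matrix algebra closed under transposition. Its *projections* $\Pi=\Pi^2=\Pi^\dagger$ form a compact set, and every left ideal is generated by a projection. For $u\in E(L,\Omega)$, define the projection $\Pi_u$ by $\{G:Gu=0\}=\mathfrak G(1-\Pi_u)$. Then $\Pi_uu=u$, and for every projection $\Pi$,
$$
\Pi u=u\ \Longrightarrow\ \Pi_u=\Pi_u\Pi. \tag{2.1}
$$

### 2.3 Regularity with respect to the shape parameter

Fix $(X_0,\boldsymbol\lambda_0)$. Choose vector polynomials $\varphi_i$ that are dual, in $L^2(\Omega_{X_0})$, to a basis of the kernel. Put $\Phi u=\sum_i(\int_{\Omega_X}u\cdot\varphi_i)\varphi_i$. Pairing with that basis shows that the Dirichlet problem for $L+\Phi$ is injective at $(X_0,\boldsymbol\lambda_0)$. It is therefore invertible from $C^{2m,\alpha}$ to $C^{0,\alpha}$ [ADN].

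Its pull-back to $\Omega_0$ is analytic in $(X,\boldsymbol\lambda)$. Hence, near $(X_0,\boldsymbol\lambda_0)$, the problem
$$
(L+\Phi)u=\sum_iz_i\varphi_i,\qquad u\in H_0^m(\Omega_X), \tag{2.2}
$$
has a unique solution $u_X$, and $u_X\circ(\mathrm{Id}+X)$ is analytic in $(X,\boldsymbol\lambda,z)$. Every $u\in E(L,\Omega_X)$ is obtained in this way, with $z_i=\int u\cdot\varphi_i$.

Call $X$ *smooth* if $X\in C_c^\infty(O)$. On a finite-dimensional space of smooth fields, the dependence is analytic in every $C^j$ norm. If these fields and $\partial\Omega_0$ are analytic near a boundary point, the solution is analytic there jointly in $x$ and $X$. Indeed, it is holomorphic in the complexified parameter, and the Cauchy estimates of analytic boundary regularity [Mo, Chapter 6] are locally uniform in that parameter.

For smooth $X_0$, the map $Y\mapsto X_0+Y\circ(\mathrm{Id}+X_0)$ is an affine automorphism of $\mathcal X$ preserving $\mathcal U$. We may therefore take $\Omega_{X_0}$ as the new reference domain whenever convenient.

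### 2.4 Shape differentiation

Write $x=(y,x_d)$, with $y\in\mathbb R^n$ and $n=d-1$. Let $X$ be smooth, and suppose that $\Omega_X=\{x_d>f(y)\}$ near a point of $\Sigma_X$. Call this piece of boundary $\Gamma$. For $\eta\in C_c^\infty(\Gamma)$, let $w=\mathcal P\eta$ solve $(L+\Phi)w=0$, with all Dirichlet data zero except $\partial_d^{m-1}w=\eta$ on $\Gamma$.

Put $u'_Z=\partial_su_{X+sZ}|_{s=0}$. If the boundary moves with velocity $h(y)e_d$, $h\in C_c^\infty(\Gamma)$, then differentiating (2.2) gives
$$
u'_Z=-\mathcal P(h\psi),\qquad \psi=\partial_d^mu_X|_\Gamma . \tag{2.3}
$$

We use two consequences of the parametrix construction for elliptic boundary problems [BM], [Tr, Chapter III].

**(P1)** Each map $\eta\mapsto\partial_d^j\mathcal P\eta|_\Gamma$ is a classical pseudodifferential operator in $y$. Each homogeneous term of its symbol is an analytic function, determined by $L$, of $\xi\ne0$ and of a finite jet $(y,f(y),\nabla f(y),\dots)$.

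**(P2)** For $G\in\mathfrak G$, the operator $G\mathcal P-\mathcal PG$ is regularizing. Indeed, it has zero Dirichlet data, and its composition with $L$ is regularizing.

Let $\Lambda\eta=\partial_d^m\mathcal P\eta|_\Gamma$, and let $K(y,y')$ be the kernel of $\Lambda$ off the diagonal.

**Lemma 2.3.** *There is a finite set $\Xi$, depending only on $A$ and $B$, with the following property. For $\boldsymbol\lambda\in(\mathbb R\setminus\Xi)^k$, there is an open dense set of jets of some finite order, called good. If the jet of $f$ at $y_0$ is good, $v\in\mathbb R^N$, $\rho$ is a nonzero analytic germ at $y_0$, and*
$$y\mapsto\rho(y)\,v^TK(y_0,y)$$
*extends smoothly across $y_0$, then $v=0$.*

*This holds with any signed coordinate in the role of $x_d$. For homogeneous operators with constant coefficients, $\Xi=\{0\}$ works.*

## 3 Proof of Theorem 1.2

### 3.1 Reduction to an identity on the boundary

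Let $c\in\mathfrak G$ act as $+1$ or $-1$ on each summand of $L$. Consider two properties of $u\in E(L,\Omega_X)$:

**(Q)** $\ a(x,\nu)\partial_\nu^mu\cdot c\,\partial_\nu^mu=0$ on $\Sigma_X$;

**(S)** $\ \Pi u=u$ and $\Pi cu=0$ for some projection $\Pi\in\mathfrak G$.

Clearly (S) implies (Q). We prove a converse.

**Proposition 3.1.** *Fix $\boldsymbol\lambda\in(\mathbb R\setminus\Xi)^k$, $z$ and $c$. Suppose that, for all $X$ in a submanifold $\mathcal N$, the solution $u_X$ of (2.2) belongs to $E(L,\Omega_X)$ and satisfies (Q). Then $u_X$ satisfies (S) for all $X\in\mathcal N$.*

This implies Theorem 1.2. The equations $Lu_X=0$ and (Q) are analytic in $(X,\boldsymbol\lambda,z)$. There are countably many choices of $(k,c)$, and countably many of the neighborhoods of Section 2.3 suffice. By Lemma 2.1, there is thus a set $\mathcal S$ of infinite codimension outside which (Q) always implies (S).

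Let $X\notin\mathcal S$, and suppose that an invariant form $\beta$ is not a Hadamard form. By duality, some tensor $\sum_{i=1}^M\epsilon_iu_i\otimes u_i$, with $\epsilon_i=\pm1$, annihilates every $H_Z$ but not $\beta$. Then $u=(u_i)$ satisfies (Q) for $L^{\oplus M}$ and $c=\operatorname{diag}(\epsilon_i)$, so it satisfies (S). The symmetries of $L^{\oplus M}$ are the matrices over $\mathfrak G(L)$, so $\beta^{\oplus M}$ is invariant. Hence
$$
\sum_i\epsilon_i\beta(u_i,u_i)=\beta^{\oplus M}(\Pi u,cu)=\beta^{\oplus M}(u,\Pi cu)=0,
$$
which is a contradiction.

### 3.2 Special choice of the variations

Suppose that $0\in\Sigma_0$ and that $\Omega_0=\{x_d>f(y)\}$ near $0$, with $f$ analytic. Set
$$
g(y)=|y|^{2\ell},\qquad \Gamma_t=\{x_d=f(y)+tg(y)\}.
$$
Let $\mathcal H$ be the space of smooth fields $Y$ equal to $t\,g(y)e_d$ near $0$, for some number $t=t(Y)$. The neighborhood may depend on $Y$. Near $0$, the boundary of $\Omega_Y$ is then $\Gamma_{t(Y)}$. Let $\mathcal H_0\subset\mathcal H$ consist of the fields vanishing near $0$.

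For $h$ with small support, put $Z[h]=h(y)\theta(x_d)e_d$, where $\theta$ is a fixed cutoff with small support, equal to $1$ near $0$. With a similar cutoff $\chi$,
$$
h_\varepsilon=\chi(y/\varepsilon)g(y)\quad\text{satisfies}\quad t(Z[h_\varepsilon])=1,\quad\|Z[h_\varepsilon]\|_{C^\ell}=O(\varepsilon^\ell). \tag{3.1}
$$
In particular, $\mathcal H_0$ is dense in $\mathcal H$.

An *admissible family* is a set $\mathcal M=\{Y\in\mathcal H:F(Y)=0\}$, where:

- $F$ is an analytic map from a small ball about $0$ in $\mathcal X$ to $\mathbb R^q$, with $0\in F^{-1}(0)\subset\mathcal N$;
- there are $Z_1,\dots,Z_q\in\mathcal H_0$ such that the vectors $dF(Y)Z_i$ form a basis throughout the ball.

**Lemma 3.2.** *Let $X\in\mathcal N$ and $x\in\Sigma_X$. After an arbitrarily small change of $(X,x)$ with $X\in\mathcal N$, we can take $\Omega_X$ as reference domain and $x$ as origin so that the following holds. The function $f$ is analytic, its jet at $0$ is good, and $v=\partial_d^mu_Y(0)$ is constant on some admissible family.*

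*Proof.* Locally, $\mathcal N=\{F_0=0\}$ for a submersion $F_0$. Approximate $X$ by a smooth field, and return to $\mathcal N$ along a smooth complement of $\ker dF_0$. We may thus assume $X=0$.

The components of $dF_0(0)$ are independent distributions. Only finitely many points can be the support of a nonzero combination of them. Move $x$ away from these points. Then finitely many smooth fields vanishing near $x$ span a complement of $\ker dF_0(0)$.

After permuting and reflecting coordinates, the domain lies above a graph near $x$. A $C^\ell$-small perturbation makes this graph locally polynomial, with a good jet at a point near $x$. Return to $\mathcal N$ along the complement just chosen, which does not affect this piece of the graph. Take the resulting domain and point as reference.

Now choose a small $Y_0\in\mathcal H\cap\mathcal N$ where the rank of $d(F_0,v)|_{\mathcal H}$ is locally maximal on $\mathcal H\cap\mathcal N$. Here $v(Y)=\partial_d^mu_Y(Y(0))$ is analytic near $0$ in $\mathcal X$. Form $F$ by adding components of $v-v(Y_0)$ to $F_0$, so that $dF(Y_0)|_{\mathcal H}$ is onto and has that rank. By (3.1), the $Z_i$ can be chosen in $\mathcal H_0$.

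By the implicit function theorem, the zeros of $F$ in $\mathcal H$ near $Y_0$ are the fields $Y_0+W+\sum\alpha_i(W)Z_i$, with $W$ in a ball of $\mathcal H\cap\ker dF(Y_0)$. By maximality of the rank, $dv$ vanishes along the images of segments in this ball. So $v$ is constant there. Finally, take $\Omega_{Y_0}$ as reference domain. This preserves $\mathcal H$, and the jet remains good since $t(Y_0)$ is small. ∎

A *curve* in $\mathcal M$ is a germ at $t=0$ of an analytic path $Y_t\in\mathcal M$, contained in a finite-dimensional subspace of $\mathcal H$, with $t(Y_t)=t$. We do not require $Y_0=0$. By the implicit function theorem, at least one curve has $Y_0=0$.

Each curve gives an analytic germ
$$
\psi(y,t)=\partial_d^mu_{Y_t}\big(y,f(y)+tg(y)\big).
$$
Let $\mathbb F$ be the field of real meromorphic germs at $(y,t)=(0,0)$. Let $V\subset\mathbb F^N$ be the $\mathbb F$-span of all these germs $\psi$. Fix *reference curves* whose germs $\psi^1,\dots,\psi^r$ form a basis of $V$. A symmetry $G$ acts on $\mathbb F^N$ through $G(y,f+tg)$.

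### 3.3 End of the proof of Theorem 1.2

The main step is the following statement, proved in Section 4.

**Proposition 3.3.** *For every admissible family:*

*(i) $V=\Pi\,\mathbb F^N$ for some projection $\Pi\in\mathfrak G$;*

*(ii) if $G\in\mathfrak G$ and $GV=0$, then $Gu_0=0$ in $\Omega_0$.*

*Proof of Proposition 3.1.* Suppose that (S) fails at some point. Since the projections form a compact set, (S) is a closed condition. We may therefore assume that it fails on all of $\mathcal N$.

On an open subset of $\mathcal N$, the ideal $\{G:Gu_X=0\}$ has constant dimension, so it defines an analytic map to a Grassmannian. Replace $\mathcal N$ by a fibre of this map near a point of maximal rank. Then $\Pi_{u_X}=\Pi_*$ is constant. Put $G_*=\Pi_*c$. Since (S) fails,
$$
G_*u_X\ne0\quad\text{for all }X\in\mathcal N. \tag{3.2}
$$

There is a pair $(X,x)$ with $X\in\mathcal N$, $x\in\Sigma_X$ and $G_*\partial_\nu^mu_X(x)\ne0$. Otherwise $G_*V=0$ for a family given by Lemma 3.2, and Proposition 3.3(ii) would contradict (3.2). Apply Lemma 3.2 near this pair. We obtain an admissible family on which $v$ is constant and
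$$
G_*(0)v\ne0. \tag{3.3}
$$
Let $\Pi$ be given by Proposition 3.3(i). Part (ii) gives $\Pi u_0=u_0$, so $\Pi_*=\Pi_*\Pi$ by (2.1).

For some nonzero analytic germ $\rho(y,t)$, the columns of $\rho\Pi$ are combinations of the $\psi^i$ with analytic coefficients. Fix a small $t$ such that $\rho(\cdot,t)\not\equiv0$ and the jet of $\Gamma_t$ at $0$ is good.

At the point $Y_t$ of the $i$-th reference curve, differentiate (Q) in the direction $Z[h]$. By (2.3), the result is, up to a nonvanishing factor,
$$
-2\,a(x,\nu)c\psi^i\cdot\Lambda(h\psi^i)+(\text{a differential operator applied to }h).
$$
It vanishes whenever $dF(Y_t)Z[h]=0$. This pseudodifferential operator therefore has finite rank, so its kernel is smooth.

Evaluate the kernel with its first variable at $0$. Since $\psi^i(0,t)=v$ for every $i$, the functions
$$
y\mapsto w^TK(0,y)\psi^i(y,t),\qquad w=a(0,\nu)cv,
$$
extend smoothly across $0$. By (P1), we may use the same $K$ for all $i$. It follows that $\rho\,w^TK(0,\cdot)\Pi$ extends smoothly.

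By (P2), $\Lambda\Pi-\Pi\Lambda$ is a multiplication operator modulo a smoothing one. Hence $\rho\,w^T\Pi(0)K(0,\cdot)$ extends smoothly. Lemma 2.3 gives $\Pi(0)^Tw=0$, that is, $\Pi(0)cv=0$. Thus $G_*(0)v=\Pi_*(0)\Pi(0)cv=0$, contradicting (3.3). ∎

## 4 Proof of Proposition 3.3

### 4.1 Linear relations

Write $x_d=f(y)+\tau g(y)$ and $\partial=\partial_\tau=g\partial_d$. We consider matrix differential operators $R$ in $\partial_y$ and $\partial$, whose coefficients are elements of $\mathbb F$ viewed as functions of $(y,\tau)$. Along a curve, $Rw$ is always evaluated at $\tau=t$.

- $R$ is a *relation* if $Ru_{Y_t}=0$ along every curve.
- $R$ is *null* if $h\mapsto R\mathcal P(h\psi)$ has zero symbol for every $\psi\in V$.

Symbols are taken for small $(y,t)$, away from the poles. Nullity can be checked on the basis $\psi^i$. Both properties survive left multiplication by elements of $\mathbb F$, and $\partial\circ\rho R=\rho\,\partial R+(\partial\rho)R$. In the next two lemmas we may therefore assume that $R$ has analytic coefficients.

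Let $R$ be such a relation, $Y_t$ a curve, and $Z\in\mathcal H_0$. Write $dF(Y_t)Z=\sum_j\alpha_j(t)\,dF(Y_t)Z_j$. Then
$$
Ru'_Z=\sum_j\alpha_j(t)\,Ru'_{Z_j}\qquad\text{near }y=0. \tag{4.1}
$$
To see this, correct $Y_t+sZ$ by a combination of the $Z_j$ to obtain a family of curves, and differentiate the relation at $s=0$. By analyticity in $t$, (4.1) holds on an interval that does not depend on $Z$.

**Lemma 4.1.** *Let $R$ be a relation. There are a nonzero scalar operator $D\in\mathbb F[\partial_{y_1}]$ and a differential operator $p$ in $y$, with coefficients in $\mathbb F$, such that $DR-p\,\partial_d^{m-1}$ is a null relation.*

*Proof.* The components of the $Ru'_{Z_j}$ along the reference curves form a finite list of elements of $\mathbb F$. The successive $y_1$-derivatives of this list are linearly dependent over $\mathbb F$. Hence some $D\ne0$ with analytic coefficients annihilates the whole list.

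Fix a small $t$, and put $Q^ih=DR\mathcal P(h\psi^i)$ along the $i$-th reference curve. By (2.3) and (4.1), $Q^ih$ vanishes near $0$ whenever $h$ does. So each distribution $h\mapsto\partial_y^\alpha(Q^ih)(0)$ is supported at $0$. This means that the symbol of $\partial_y^\alpha Q^i$ at $y=0$ is a polynomial in $\xi$.

By the Leibniz rule and induction on $|\alpha|$, all $y$-derivatives at $0$ of the symbol of $Q^i$ are polynomials in $\xi$. Each homogeneous term is analytic in $(y,t)$, by (P1). Hence $Q^i$ has the symbol of a differential operator $p^i$ with coefficients analytic in $(y,t)$.

Choose rows $\psi_i^*$ over $\mathbb F$ with $\psi_i^*\psi^j=\delta_{ij}$, and put $p=\sum_ip^i\circ\psi_i^*$. Then $DR-p\,\partial_d^{m-1}$ is null. It is a relation because $\partial_d^{m-1}u_{Y_t}=0$ on $\Gamma_t$. ∎

**Lemma 4.2.** *If $R$ is a null relation, then $\partial\circ R$ is a relation.*

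*Proof.* Differentiating $Ru_{Y_t}=0$ in $t$ gives $(\partial\circ R)u_{Y_t}=-Ru'_{\dot Y_t}$. Fix $t$, and write $\dot Y_t=Z[h_\varepsilon]+Z$, with $Z\in\mathcal H_0$. Let $\varepsilon\to0$.

Since $dF(Y_t)\dot Y_t=0$, (3.1) gives $dF(Y_t)Z\to0$. By (4.1), every Taylor coefficient of $Ru'_Z$ at $y=0$ tends to zero.

Since $R$ is null, $Ru'_{Z[h_\varepsilon]}=-R\mathcal P(h_\varepsilon\psi)$ is the image of $h_\varepsilon$ under a fixed smoothing operator. It tends to zero in $C^\infty$.

Thus $Ru'_{\dot Y_t}$, which is analytic and independent of $\varepsilon$, has zero Taylor series. ∎

### 4.2 Construction of the symmetry

Let $\Psi$ be the ring of formal matrix symbols $p=\sum_{j\le j_0}p_j(y,\tau,\xi)$, where $p_j$ is positively homogeneous of degree $j$ in $\xi$. The product is composition in $y$, and $(y,\tau)$ ranges in an open set. The map
$$
p\mapsto\check p=\sum_j(-1)^jp_j(y,\tau,-\xi)
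$$
is a ring automorphism. It commutes with adjoints and with $\partial_\tau$, and it fixes differential operators.

We compute with formal series $\sum_{j\le j_0}c_j\partial^j$, $c_j\in\Psi$, multiplied by the Leibniz rule. The notation $O(\partial^j)$ means degree at most $j$ in $\partial$, whatever the orders in $y$. We write $\operatorname{res}$ for the coefficient of $\partial^{-1}$. A series with invertible leading coefficient is invertible.

**Lemma 4.3.** *Let $\tilde L=(-1)^m\partial^{2m}+\cdots$ be strongly elliptic and formally self-adjoint for $dy\,d\tau$. There is a polynomial $P=\partial^m+\cdots$ over $\Psi$ such that:*

*(a) $\tilde L=P^*P=\check P^*\check P$;*

*(b) $S_1P+S_2\check P=I$ for some polynomials $S_1,S_2$ of degree less than $m$;*

*(c) if $\tilde{\mathcal P}$ is the Poisson operator of $\{\tau>t\}$ with data $(0,\dots,0,\eta)$ and $R$ is a differential operator, then $R\tilde{\mathcal P}$ has symbol $\operatorname{res}(RP^{-1})$ at $\tau=t$.*

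*Proof of Proposition 3.3(i).* Let $\Pi$ be the projection of $\mathbb F^N$ onto $V$ that is orthogonal for $g\,a(x,d\tau)$. The operator $R_0=(1-\Pi)\partial^{m-1}$ is a null relation. Using Lemmas 4.2 and 4.1 in turn, we obtain null relations
$$
R_j=D_j\,\partial R_{j-1}+O(\partial^{m-1}),\qquad1\le j\le J:=3m. \tag{4.2}
$$

Choose a ball close to the origin on which $g\ne0$, all these operators have analytic coefficients, the $\psi^i$ are independent, and the leading coefficients of the $D_j$ do not vanish. On this ball, $(y,\tau)$ are coordinates and $dx=g\,dy\,d\tau$. We restrict symbols to $\xi_1\ne0$, so that the $D_j$ are invertible.

Choose an analytic frame $e$, orthonormal for $g\,a(x,d\tau)$, such that $\Pi_0=e^{-1}\Pi e$ is constant and diagonal. Put $\Pi_1=1-\Pi_0$. Apply Lemma 4.3 to $\tilde L=e^TgLe$, and replace each $R_j$ by $R_je$. Nullity gives the first identity below. The automorphism $p\mapsto\check p$ then gives the second:
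$$
\operatorname{res}(R_jP^{-1}\Pi_0)=0,\qquad\operatorname{res}(R_j\check P^{-1}\Pi_0)=0. \tag{4.3}
$$

*Step 1: combining the relations.* Put $C_j=D_J\partial\cdots D_{j+1}\partial$, which has degree $J-j$. By (4.2),
$$
C_j^{-1}R_J=R_j+O(\partial^{m-2}).
$$
Therefore $\operatorname{res}(C_j^{-1}R_JP^{-1}\Pi_0)=0$ for $0\le j\le J$. The series $R_JP^{-1}\Pi_0$ has degree at most $J-1$. Taking $j=0,1,\dots,J$ in order shows that its coefficients of degrees $J-1,J-2,\dots,-1$ vanish. It is thus $O(\partial^{-2})$. The same holds with $\check P$.

Write $\approx$ for equality modulo $O(\partial^{-J-1})$. The series $W=\Pi_1e^{-1}\partial\,C_0^{-1}R_J$ satisfies
$$
W=\Pi_1\partial^m+O(\partial^{m-1}),\qquad WP^{-1}\Pi_0\approx0,\qquad W\check P^{-1}\Pi_0\approx0 .
$$

*Step 2: comparing the two factors.* Put $\Theta=P\check P^{-1}=I+O(\partial^{-1})$. By Lemma 4.3(a), $\Theta^{-1}=\Theta^*$. The series $U=WP^{-1}\Pi_1$ satisfies $U=\Pi_1U\Pi_1=\Pi_1+O(\partial^{-1})$, so it is invertible on the range of $\Pi_1$. Moreover,
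$$
U\Theta\Pi_0\approx WP^{-1}\Theta\Pi_0=W\check P^{-1}\Pi_0\approx0 .
$$
Hence $\Pi_1\Theta\Pi_0\approx0$. Exchanging $P$ and $\check P$ gives $\Pi_1\Theta^{-1}\Pi_0\approx0$, whose adjoint is $\Pi_0\Theta\Pi_1\approx0$. Thus $\Theta\Pi_0\approx\Pi_0\Theta$, or equivalently
$$
T:=P^{-1}\Pi_0P\approx\check P^{-1}\Pi_0\check P .
$$

*Step 3: exact commutation.* By Lemma 4.3(b) and $J=3m$,
$$
T=(S_1P+S_2\check P)T=S_1\Pi_0P+S_2\Pi_0\check P+O(\partial^{-m-2}).
$$
The first two terms on the right are polynomials in $\partial$, while $T=\Pi_0+O(\partial^{-1})$ by definition. Hence $T=\Pi_0+O(\partial^{-m-2})$. The polynomial $\Pi_0P-P\Pi_0=P(T-\Pi_0)$ is then $O(\partial^{-2})$, so it is zero.

It follows that $\Pi_0$ commutes with the differential operator $\tilde L=P^*P$. This says that $L\Pi=\Pi^TL$ on an open subset of $\mathbb R^d$. By Lemma 2.2, $\Pi$ extends to a projection in $\mathfrak G$. By analyticity, this extension agrees with the original matrix over $\mathbb F$. ∎

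### 4.3 Unique continuation

*Proof of Proposition 3.3(ii).* Let $GV=0$. By (P2), the operator $h\mapsto G\mathcal P(h\psi^i)$ is regularizing. So $\partial^j\circ G$ is null for every $j$. The Dirichlet condition makes $G$ a relation. By Lemma 4.2, every $\partial^j\circ G$ is then a relation.

Use a curve with $Y_0=0$. We find that $Gu_0$ vanishes to infinite order on $\Gamma_0$ near $0$. It is analytic up to this part of the boundary, and in the connected set $\Omega_0$. Hence $Gu_0=0$. ∎

## 5 Proofs of Theorems 1.1 and 1.3

We first recall Hadamard's formula; see [K, Chapter VII] and [H, Bu]. Let $E$ be an eigenspace on $\Omega_X$. The Riesz projection, followed by polar decomposition, gives an analytic family $M$ of symmetric endomorphisms of $(E,(\cdot,\cdot)_B)$. Its eigenvalues are the perturbed eigenvalues, and
$$
(dM(W)u,w)_B=-H_Z(u,w),\qquad Z=W\circ(\mathrm{Id}+X)^{-1}. \tag{5.1}
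$$
This follows by differentiating the equation and pairing with $w$. The only boundary term in Green's formula pairs $\partial_\nu^{m-1}u'=-(Z\cdot\nu)\partial_\nu^mu$ with $a(x,\nu)\partial_\nu^mw$.

### 5.1 Proof of Theorem 1.1

The $j$-th eigenvalue is continuous in $X$. It increases strictly when a piece of the boundary is pushed inwards. Otherwise the min-max principle would produce an eigenfunction of the larger domain supported in the closure of the smaller one, contradicting analyticity. Generically, therefore, no eigenvalue belongs to $\Xi$.

The multiplicity of the $j$-th eigenvalue is upper semicontinuous, so it is locally constant on an open dense set. There $M$ is scalar, and by (5.1) the Hadamard forms on $E$ span at most a line. By Theorem 1.2, the same is generically true of the invariant forms.

The form $\int_{\Omega_X}a(x,e_1)u\cdot w$ is invariant and positive definite. If $E$ were reducible, it would split into two submodules orthogonal for this form. The restrictions to them would give two independent invariant forms. Hence $E$ is irreducible. ∎

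### 5.2 The Stokes system

We show that Theorem 1.2 holds for the Stokes system, with $m=1$, $a=|\xi|^2I$ and $\boldsymbol\lambda\in(0,\infty)^k$. Here $\mathfrak G$ is the algebra of real $k\times k$ matrices commuting with $\operatorname{diag}(\boldsymbol\lambda)$, acting on $k$-tuples of velocity fields.

In (2.2) and in the definition of $\mathcal P$, add the pressure gradient and require the divergence to be constant. That constant is zero for tangential boundary data. The problem is elliptic in the sense of [ADN], so Section 2.3, formulas (2.3) and (5.1), (P1) and (P2) remain valid. So do Lemmas 3.2, 4.1 and 4.2, and Section 4.3. The germs $\psi$ are now tangent to $\Gamma_t$.

Let $\Lambda_T$ be the tangential block of $\Lambda$ in an analytic orthonormal frame. In a half-space its symbol is
$$
-\omega I-\frac{\xi\xi^T}{|\xi|},\qquad\omega=\sqrt{|\xi|^2-\lambda}. \tag{5.2}
$$
Indeed, components perpendicular to $\xi$ extend as $e^{-\omega x_d}$, and the parallel component has stream function $(e^{-|\xi|x_d}-e^{-\omega x_d})/(\omega-|\xi|)$. For $\lambda\ne0$, the term of order $1-2d$ in (5.2) is a nonzero multiple of $|\xi|^{1-2d}I$. The proof in Appendix B.3 therefore gives Lemma 2.3 for $\Lambda_T$.

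It remains to prove that, in the tangential frame, $V=\mathbb F^n\otimes\Pi\mathbb F^k$ for some projection $\Pi\in\mathfrak G$. Section 3.3 then applies to the tangential block.

Let $R$ be a relation and $\psi\in V$, and let $q$ be the symbol of $h\mapsto R\mathcal P(h\psi)$. By Lemma 4.1, $Dq$ is differential. Thus $D(q-\check q)=0$, and
$$
q=\check q. \tag{5.3}
$$
Take for $R$ the operator $\partial_d$ followed by a matrix with kernel $V$. Then (5.3) shows that $\Lambda^\sharp=\Lambda_T-\check\Lambda_T$ preserves $V$.

Let $\zeta$ be the vector representing $\xi$ in the frame. By (5.2), the principal symbol of $\Lambda^\sharp$ is a nonzero multiple of $(|\zeta|I+\zeta\zeta^T/|\zeta|)\otimes I$. The parameter $\boldsymbol\lambda$ first appears at order $-1$, through a nonzero multiple of $|\zeta|^{-1}I\otimes\operatorname{diag}(\boldsymbol\lambda)$. We read off three orders.

- **Order $1$.** The matrices $\zeta\zeta^T$ generate all $n\times n$ matrices. Hence $V=\mathbb F^n\otimes\Pi\mathbb F^k$ for a symmetric projection $\Pi(y,t)$.
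- **Order $0$.** Taking the trace over the first factor gives $\sum_i\partial_{\xi_i}|\zeta|\,(1-\Pi)\partial_{y_i}\Pi=0$ for all $\xi$. Thus $(1-\Pi)\partial_{y_i}\Pi=0$. Since $\Pi$ is a symmetric projection, it is independent of $y$.
- **Order $-1$.** Now $\Pi$ commutes with the operator $\Lambda^\sharp$ for $\boldsymbol\lambda=0$. Hence $(1-\Pi)\operatorname{diag}(\boldsymbol\lambda)\Pi=0$, and $\Pi(t)\in\mathfrak G$.

By (P2), every $(1-\Pi(\tau))\partial^j$ is null. For $j=1$ it is a relation. By Lemma 4.2, $(1-\Pi)\partial^2-\Pi'\partial$ is also a relation. The principal part of (5.3) for this relation gives $\Pi'\Pi=0$. Hence $\Pi'=0$, as required.

### 5.3 End of the proof of Theorem 1.3

Let $\lambda_1,\dots,\lambda_k$ be distinct eigenvalues. We claim that $\mathfrak G=\mathbb D^k$, acting diagonally. In case 3 this is the definition. In the other cases, each block $G$ of a symmetry satisfies $(A-\lambda_iB)G=G'(A-\lambda_jB)$ for some matrix function $G'$.

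In case 1, the terms of orders $2m$ and $2m-1$ give $G'=G$ and $\nabla_\xi a\cdot\nabla G=0$. Taking $\xi=\nabla G$ shows that $G$ is constant. Then $(\lambda_i-\lambda_j)G=0$.

In case 2, $G$ is constant by Lemma 2.2, and $a(\xi)G=(\lambda_i/\lambda_j)\,Ga(\xi)$. For $i=j$, this says that $G\in\mathbb D$. For $i\ne j$, the kernel of $G$ is invariant, so $G$ is zero or invertible. Taking determinants excludes the second possibility, because the eigenvalues are positive. This proves the claim.

The construction of $M$ commutes with $\mathbb D$. The family $M_j$ attached to $\lambda_j$ therefore takes values in the Hermitian $r_j\times r_j$ matrices over $\mathbb D$, a space of dimension $r_j+\delta r_j(r_j-1)/2$. By (5.1) and Theorem 1.2, $(M_1,\dots,M_k)$ is a submersion at $X$ whenever $X\notin\mathcal S$ and $\lambda_j\notin\Xi$. Taking the preimage of the scalar matrices proves (b).

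Generically, no eigenvalue lies in $\Xi$ and all multiplicities are locally constant, so (b) forces $r_j=1$. The first $k$ distinct eigenvalues then define an analytic submersion to $\mathbb R^k$ on an open dense set. The preimage of the zero set of a nonzero polynomial is nowhere dense. There are countably many polynomials over $\mathbb Q$, and (a) follows. ∎

We finally justify Remark 1.2. The computation for $i=j$ does not use irreducibility, so $\mathfrak G(A-\lambda)$ is the commutant of the symbol. If the commutant contains no nonzero skew matrix, it consists of commuting symmetric matrices. Its irreducible modules are then lines, and Theorem 1.1 gives generic simplicity. If it contains a skew matrix $J\ne0$, the system restricts to the range of $J$. All multiplicities of the restricted system are even.

## Appendix A. Factorization and representation formula

*Proof of Lemma 4.3.* Give $\xi$ and $\partial$ weight one. At fixed $(y,\tau,\xi)$, let $L^0(\partial)$ be the principal part of $\tilde L$. Let $\mathcal E^\pm$ be its spaces of solutions decaying at $\pm\infty$.

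An element of $\mathcal E^\pm$ with zero Dirichlet data at $0$ extends by zero to an $H^m$ function of zero energy, so it vanishes. Since $\dim\mathcal E^++\dim\mathcal E^-=2mN$, the Dirichlet data parametrize each space. There is thus a unique monic $P^0$ of degree $m$ with kernel $\mathcal E^+$, and $\check P^0$ has kernel $\mathcal E^-$. Division gives $L^0=Q^0P^0$. The roots of $\det P^0$ have negative real part, and those of $\det Q^0$ have positive real part.

Consider the maps
$$
(Q',P')\mapsto Q'P^0+Q^0P',\qquad(S_1,S_2)\mapsto S_1P^0+S_2\check P^0,
$$
from pairs of matrix polynomials of degree less than $m$ to those of degree less than $2m$. For an element of the first kernel, $(Q^0)^{-1}Q'=-P'(P^0)^{-1}$ is entire and tends to zero, so it vanishes. For an element of the second, $S_1P^0$ annihilates $\mathcal E^+\oplus\mathcal E^-$ and has degree less than $2m$, so it vanishes. By dimension, both maps are bijective.

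Solving by decreasing weight gives (b), and also a unique factorization $\tilde L=QP$ with these principal parts and constant leading coefficients. The factorization $\tilde L=P^*Q^*$ has the same properties. Hence $Q=P^*$, and applying $p\mapsto\check p$ completes (a).

The equation $Pw=0$ reduces to a first order evolution system whose principal symbol has its spectrum in the open left half-plane. Such a system has a forward parametrix [Tr, Section III.1]. With initial data $(0,\dots,0,\eta)$, this parametrix solves $\tilde Lw=0$ modulo regularizing operators. By boundary regularity, it agrees with $\tilde{\mathcal P}$ modulo such operators.

Finally, write $R=SP+\sum_{j<m}c_j\partial^j$. Then $R\tilde{\mathcal P}$ has symbol $c_{m-1}=\operatorname{res}(RP^{-1})$ at $\tau=t$. ∎

## Appendix B. Proofs of the preliminary lemmas

### B.1 Proof of Lemma 2.1

The zeros of a nonzero analytic function on a connected separable manifold are covered by countably many hypersurfaces. Indeed, at each zero some iterated derivative, taken along directions from a countable dense set, vanishes and has nonzero differential.

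Let $\mathcal M$ be a connected submanifold of the given open set. If $\mathcal M\not\subset\mathcal Z$, then $\mathcal F\cap\mathcal M$ lies in such a zero set. If $\mathcal M\subset\mathcal Z$, consider the projection $\mathcal M\to\mathbb R^p$. Near a point of maximal rank its fibres are submanifolds, so that point is not in $\mathcal F$. The remaining points are locally zeros of a nonzero minor. In both cases, countably many hypersurfaces of $\mathcal M$ cover $\mathcal F\cap\mathcal M$. By induction, $\mathcal F$ has infinite codimension.

It remains to check that forgetting one real coordinate $z$ lowers codimension by at most one. Let $F$ be a submersion to $\mathbb R^q$, defined on the product of a ball and an interval with midpoint $z_0$. Let $F(X,z)=0$.

If $F(X,\cdot)\equiv0$, then $X$ is a regular zero of $F(\cdot,z_0)$. Otherwise $(X,z)$ lies in a set $\{\partial_z^{j-1}F_i=0,\ \partial_z^jF_i\ne0\}$, which is a countable union of analytic graphs $z=\zeta(X)$. On such a graph, $dF$ has rank at least $q-1$. So $X$ is a regular zero of $q-1$ components of $F(\cdot,\zeta(\cdot))$. ∎

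### B.2 Proof of Lemma 2.2

The definition reads $LG=(G^\dagger)^TL$. Taking adjoints shows that $G^\dagger$ is a symmetry. Taking principal symbols gives $aG=(G^\dagger)^Ta$.

After the substitution $u\mapsto a(x,e_1)^{-1/2}u$ in the quadratic form of $L$, we may assume $a(x,e_1)=I$. Symmetries are then the functions commuting with $L$. Differentiate $[a,G]=0$ in $x$, and take the terms of order $2m-1$ in $[L,G]=0$. This expresses
$$
[a,G_j]\quad(1\le j\le d)\qquad\text{and}\qquad\sum_j\partial_{\xi_j}a\;G_j,\qquad\text{where }G_j=\partial_jG, \tag{B.1}
$$
as linear functions of $G$. These functions are zero if $L$ has constant coefficients and no term of order $2m-1$.

At each $x$, the map sending $(G_j)$ to the polynomials (B.1) is injective. Suppose that they all vanish, and put $\phi_{ij}(\xi)=\operatorname{tr}(G_i^Te^{-a(\xi)}G_j)$. Since $G_j$ and $G_i^T$ commute with every $a(\xi)$,
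$$
\sum_j\partial_{\xi_j}\phi_{ij}=-\operatorname{tr}\Big(G_i^Te^{-a}\sum_j\partial_{\xi_j}a\;G_j\Big)=0 .
$$
Multiplying by $\xi_i$ and integrating gives $\int\phi_{ii}=0$. Hence $G_i=0$.

Every local symmetry therefore solves one fixed linear system $\partial_jG=\mathcal A_j(x)G$, with $\mathcal A_j$ analytic on $\mathbb R^d$. This gives uniqueness from one value. Integration along rays gives an analytic extension to $\mathbb R^d$, and the identity $[L,G]=0$ extends by analyticity. ∎

### B.3 Proof of Lemma 2.3

The symbol of $\Lambda$ is block diagonal, so we may take $k=1$. Put $y_0=0$, and let $\sum\sigma_j(\xi)$ be the symbol at this point.

Modulo a smooth function, $K(0,y)$ has an asymptotic expansion
$$\sum_jk_j(y)+\sum_{j\ge0}l_j(y)\log|y|,$$
where $k_j$ and $l_j$ are homogeneous of degree $j$, and $l_j$ is a polynomial. Put $k_j^\sharp(y)=k_j(y)-(-1)^jk_j(-y)$. For $j\ge0$,
$$
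\int_1^\infty e^{-irs}r^{-1-j}\,dr=-\frac{(-is)^j}{j!}\Big(\log|s|+\frac{i\pi}{2}\operatorname{sgn}s\Big)+\text{a smooth function}.
$$
It follows that $l_j(y)$ and $k_j^\sharp(y)$ are nonzero constant multiples of
$$
\int_{S^{n-1}}(\omega\cdot y)^j\sigma_{-n-j}(\omega)\,d\omega\quad\text{and}\quad\int_{S^{n-1}}(\omega\cdot y)^j\operatorname{sgn}(\omega\cdot y)\,\sigma_{-n-j}(\omega)\,d\omega .
$$

Suppose that $\rho\,v^TK(0,\cdot)$ extends smoothly. Then the formal series $\rho\sum v^Tl_j$ and $\rho\sum v^Tk_j^\sharp$ vanish. Considering their lowest terms gives $v^Tl_j=v^Tk_j^\sharp=0$ for all $j$. Put $s=2(m-m')$, and take $j=ds-d$ and $y=e_1$. We obtain
$$
v^T\mathsf M=0,\qquad\mathsf M=\int_{S^{n-1}}|\omega_1|^j\,\sigma_{1-ds}(\omega)\,d\omega .
$$
Call a jet good if $\det\mathsf M\ne0$. By (P1), this determinant is analytic on the connected space of jets. It therefore suffices to find one good jet.

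Take the jet of the plane $x_d=0$ at the origin. The symbol of $\mathcal P\eta$ is a sum $w_0+w_1+\cdots$, obtained by solving ordinary differential equations on $x_d>0$. Here $w_0$ is the decaying solution of $a(\xi,D_d)w_0=0$ with data $(0,\dots,0,\eta)$. Each later term has zero Dirichlet data and a right side linear in the preceding terms.

Each occurrence of $\lambda B$ lowers the order by at least $s$. Hence $w_{ds}$ is a polynomial in $\lambda$ of degree at most $d$. Its coefficient of $\lambda^d$ is $\mathsf T^dw_0$, where $\mathsf Tw\in H_0^m(\mathbb R_+)$ solves $a(\xi,D_d)\mathsf Tw=b(\xi,D_d)w$.

The operator $\mathsf T$ is self-adjoint, positive and injective on $H_0^{m'}(\mathbb R_+)$, with the scalar product defined by $b$. This space contains $w_0$, because $m'\le m-1$. Green's formula gives
$$
\big\langle a(0,e_d)\,\partial_d^m(\mathsf T^dw_0)(0),\eta\big\rangle=(\mathsf T^{d-1}w_0,w_0)_b>0\qquad(\eta\ne0).
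$$
So the coefficient of $\lambda^d$ in $a(0,e_d)\mathsf M$ is positive definite, and $\det\mathsf M$ is a nonzero polynomial in $\lambda$. Let $\Xi$ be the union of its real zero sets over the $2d$ signed coordinate directions.

For homogeneous operators with constant coefficients, $\mathsf M$ reduces to its term in $\lambda^d$, so $\Xi=\{0\}$. ∎
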